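\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=26mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Sp}{\mathbb S}
\newcommand{\F}{\mathcal F}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\bn}{\mathbf n}
\DeclareMathOperator{\Cp}{Cap}
\DeclareMathOperator{\dist}{dist}

\title{A limit law for the inner radius of a radially excited\\ random walk in dimensions $d\ge3$}
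\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study the walk on $\Z^d$, $d\ge3$, whose first step out of each site has a drift of size $\beta$ towards the origin. Its range after $n$ steps is known to approximate a ball of radius of order $n^{1/(d+1)}$, with an inner error $O(\log n)$. We find the optimal almost sure constant in this bound and the limit law of the inner radius. For $d\ge4$, the deepest unvisited sites form a Poisson process and the inner radius has Gumbel fluctuations. For $d=3$, the boundary fluctuates like a Gaussian free field on the sphere. This changes the leading constant, and the deepest unvisited sites form a Cox process directed by the multiplicative chaos of the field. All constants are explicit.
\end{abstract}

\section{Introduction}

In the excited random walk of Benjamini and Wilson \cite{BW}, the first step out of each site is pushed in a fixed direction and all other steps are symmetric. Kozma \cite{Kozma} proposed to push towards the origin instead. He conjectured that the range after $n$ steps then has a limit shape, of diameter of order $n^{1/(d+1)}$.

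This conjecture was settled recently. Nguyen \cite{Nguyen} treated an excitation whose limit shape is an $\ell^1$ ball. For a radial drift, Singh \cite{Singh} proved that the range lies almost surely between the Euclidean balls of radii $(1\pm o(1))r_n$, for an explicit $r_n$, and that the local times approach a cone. Bou-Rabee, Nguyen, Peres and Singh \cite{BNPS} covered general norms and obtained rates. For the radial walk in dimension $d\ge3$, they bound the inner error by $C\log n$ and the outer error by $C(\log n)^{d+1}$, and they give a logarithmic lower bound for the larger of the two.

Here we determine the inner error of the radial walk down to its fluctuations of order one, in every dimension $d\ge3$. We identify its almost sure upper envelope, its limit law, and the point process of the sites that realize it. Dimension three is special, because the boundary is then a log-correlated surface and the deepest unvisited sites gather where this surface lags behind. We do not improve the outer bound of \cite{BNPS}; the corresponding constant and limit law for the outer radius are left open.

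Similar limits are known for simple random walk. The cover time of the torus has Gumbel fluctuations for $d\ge3$ \cite{Belius}, and the avoided points of the planar walk are described by multiplicative chaos \cite{AB}. Our proof also borrows several ideas. The comparison of local times with a potential, the sign of its kernel outside a ball, and the exponential estimate for crossing an annulus appear in \cite{Singh,BNPS}. Step~3 is a local version, for a conditioned walk, of the outer-radius argument of \cite{BNPS}. Jerison, Levine and Sheffield \cite{JLS} used harmonic test functions to obtain a free field in internal DLA. Convergence to the chaos is proved by the classical second moment method \cite{Kahane,Ber}. The main new ingredient is a product martingale with a pole at an unvisited site and a second pole at its mirror image across the boundary. It gives the probability that the site is unvisited up to a factor $1+o(1)$.

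\section{Model and main result}

Fix $d\ge3$ and $0<\beta<1/d$. Let $\bn(x)=x/|x|$, with $\bn(0)=0$. The walk $X$ starts at $0$. When it leaves a site $x$ for the first time, it moves to $x\pm e_i$ with probability
\begin{equation}\label{eq:cookie}
 q_x(\pm e_i)=\frac1{2d}\mp\frac\beta2\,\bn(x)\cdot e_i .
\end{equation}
Every other step goes to a uniformly chosen neighbour. This is the walk of \cite{BNPS} and the explicit example of \cite{Singh}. Let $(\F_n)$ be its filtration, $v_d$ the volume of the unit ball, and
\[
 A_n=\{X_0,\dots,X_{n-1}\},\qquad T_n(x)=\sum_{i<n}\one_{\{X_i=x\}},\qquad
 r_n=\Bigl(\frac{(d+1)n}{2d\beta v_d}\Bigr)^{1/(d+1)} .
\]
We write $B_t$ for the open ball of radius $t$ about $0$, and $D_t=B_t\cap\Z^d$. Sites outside $A_n$ are called \emph{holes}, and the \emph{inner radius} is $R_n=\min\{|x|:x\in\Z^d\setminus A_n\}$.

Let $G$ be the Green function of simple random walk, and let $\bar\nabla f(x)$ be the vector with coordinates $(f(x+e_i)-f(x-e_i))/2$. Set
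\[
 g=G(0),\qquad \kappa=2d\beta,\qquad \lambda=\frac\kappa g,\qquad
 \gamma^2=\frac{18\beta}{\pi g^2}\,\one_{\{d=3\}},\quad\gamma\ge0 .
\]
Since $g\ge1$, we have $\gamma^2<6/\pi<2$. Define the centering and the angular weight
\begin{align*}
 u_n&=(d-1)\log r_n+\frac{\gamma^2}2\log\frac{e^{1/30}\lambda r_n}{(4-\gamma^2)\log r_n},\\
 \chi(\theta)&=\prod_{x\in\Z^d\setminus\{0\}}
 \Bigl(1-\Bigl(\frac{\beta\,\theta\cdot\bar\nabla G(x)}{g-G(x)}\Bigr)^2\Bigr)^{1/2},\qquad\theta\in\Sp^{d-1}.
\end{align*}
The ratio in the product is at most $d\beta$ in absolute value and is $O(|x|^{1-d})$, so $\chi$ is continuous and positive.

For $d\ge4$, let $\cM$ be the surface measure $\mathrm d\theta$ on $\Sp^{d-1}$. For $d=3$, let $\Phi$ be the centered Gaussian field on $\Sp^2$ with covariance $\log(2/|\theta-\theta'|)-7/15$. It is the zero-mean Gaussian free field plus an independent Gaussian constant. Let $\cM=e^{\gamma\Phi-\gamma^2\E\Phi^2/2}\dd\theta$ be its multiplicative chaos, an almost surely finite and nonzero measure \cite{Kahane,Ber}.

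\begin{theorem}[The inner radius and the deepest holes]\label{thm:main}
Let $d\ge3$ and $0<\beta<1/d$.
\begin{enumerate}[label=(\roman*)]
\item Almost surely,
\[
 \limsup_{n\to\infty}\frac{r_n-R_n}{\log r_n}=c_*:=\frac g{2\beta}+\frac3{2\pi g}\one_{\{d=3\}} .
\]
Thus $D_{r_n-c\log r_n}\subset A_n$ holds eventually if $c>c_*$, and fails infinitely often if $c<c_*$.
\item The point process
\[
 \sum_{z\in\Z^d\setminus A_n}\delta_{(\bn(z),\ \lambda(r_n-|z|)-u_n)}
\]
converges in law, for the vague topology on $\Sp^{d-1}\times(-\infty,+\infty]$, to a process which, given $\cM$, is Poisson with intensity $\lambda^{-1}\chi(\theta)\cM(\mathrm d\theta)\,e^{-t}\dd t$. In particular,
\[
 \Pp\bigl(\lambda(r_n-R_n)-u_n\le t\bigr)\longrightarrow
 \E\exp\Bigl(-\frac{e^{-t}}\lambda\int\chi\dd\cM\Bigr),\qquad t\in\R .
\]
\end{enumerate}
\end{theorem}

We use one earlier result on this walk, which is contained in \cite[Theorem~1.2(i)]{BNPS}. For every $p>0$ there is $C<\infty$ such that, with probability at least $1-Cn^{-p}$,
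\begin{equation}\label{eq:BNPS}
 R_n\ge r_n-C\log n\qquad\text{and}\qquad\max_{j\le n}|X_j|\le r_n+C(\log n)^{d+1}.
\end{equation}

The proof separates two scales. We first stop the walk slightly before time $n$, when the large-scale position of the final boundary is already decided and is approximately Gaussian (Step~2). We then show that the boundary is flat near a given site, even when the walk is forced to avoid that site (Proposition~\ref{prop:flat}). Flatness allows us to use the method of images, which gives the conditional probability that several given sites are holes (Proposition~\ref{prop:holes}). Moment computations finish the proof.

Constants $c,C>0$ depend on $d$, $\beta$ and on parameters that are declared fixed. Error terms refer to $n\to\infty$ and are uniform in everything else.

\section{Proof of the main result}

Write $r=r_n$ and introduce the scales
\[
 L=\log r,\qquad s=L^{1/(20d)},\qquad\ell=L^{1/4},\qquad w=L^{d+2},\qquad W=w^6,
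\]
so that $\log W\ll s\ll\ell\ll L\ll w\ll W$. Let $m$ be the largest integer with $r_m\le r-W$. Let $n^+=n+\lceil r^{d-1/2}\rceil$, so that $r_{n^+}=r+O(r^{-1/2})$. Let $\Lambda=\{y\in\R^d:\bigl||y|-r\bigr|\le100w\}$. An event is \emph{overwhelming} if the probability of its complement decays faster than any power of $r$.

\subsection*{Step 1. Product martingales and the potential of the range}

Let $P$ be the transition operator of simple random walk, and $Qf=Pf-\beta\,\bn\cdot\bar\nabla f$ that of \eqref{eq:cookie}. For $f\ge0$ we have $|Qf-Pf|\le d\beta\,Pf$. The function $G_y=G(\cdot-y)$ satisfies $(1-P)G_y=\one_{\{y\}}$. By \cite{Uchiyama}, there is a smooth function $\upsilon$ on the sphere such that
\begin{equation}\label{eq:green}
 G(x)=\Gamma(x)+|x|^{-d}\upsilon(\bn(x))+O(|x|^{-d-1}),\qquad\Gamma(x)=\frac{2|x|^{2-d}}{(d-2)v_d}.
\end{equation}
In particular $\bar\nabla G=\nabla\Gamma+O(|x|^{-d-1})$. As in \cite{Singh}, put
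\[
 J(x,y)=(Q-P)G_y(x),\qquad U_j(y)=\sum_{x\in A_j}J(x,y).
\]
For $f\ge0$, the product
\[
 Z^f_j=\prod_{i=m}^{j-1}\frac{f(X_{i+1})}{\E[f(X_{i+1})\mid\F_i]},\qquad j\ge m,
\]
frozen at $0$ once it vanishes, is a martingale whenever the denominators are positive, as they will be below. Grouping its factors by site gives, as long as $f$ is positive along the path,
\begin{equation}\label{eq:Z}
 \log Z^f_j=\log\frac{f(X_j)}{f(X_m)}-\sum_x(T_j-T_m)(x)\log\frac{Pf(x)}{f(x)}-\sum_{x\in A_j\setminus A_m}\log\frac{Qf(x)}{Pf(x)} .
\end{equation}
The same holds with any other starting time in place of $m$.

\medskip\noindent\textbf{Heuristic for the limit law.}
A site at distance $k$ inside the boundary has local time about $\kappa k$, collected in clumps of mean size $g$. It should therefore be a hole with probability about $e^{-\lambda k}$. If the boundary lies at radius $r+h(\theta)$ in direction $\theta$, the intensity of deep holes is weighted by $e^{-\lambda h(\theta)}$. This weight is asymptotically constant for $d\ge4$ and becomes a multiplicative chaos for $d=3$.

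\medskip
Let $\hat A_j$ be the union of the unit cubes centered at the sites of $A_j$. We split the continuous analogue of $J$ as $-\beta\,\bn(x)\cdot\nabla\Gamma(x-y)=\frac\kappa2(\Pi+\Sigma)(x,y)$, where
\[
 \Pi(x,y)=\frac{|x|^2-|y|^2}{dv_d|x|\,|x-y|^d},\qquad\Sigma(x,y)=\frac1{dv_d|x|\,|x-y|^{d-2}} .
\]
Put $\hat U_j(y)=\frac\kappa2\int_{\hat A_j}(\Pi+\Sigma)(x,y)\dd x$. The theorems of Newton and Gauss give, for $t\ne|y|$,
\begin{equation}\label{eq:spheres}
 \int_{|x|=t}\Sigma=\min(1,t/|y|)^{d-2},\qquad\int_{|x|=t}(\Pi+\Sigma)=2\cdot\one_{\{t>|y|\}},\qquad\int_{|x|=t}|\Pi|\le1 .
\end{equation}
The last bound holds because $\Pi$ has the sign of $|x|-|y|$.

\begin{lemma}\label{lem:cells}
Suppose that $A_j\subset D_{2r}$ and $y\in D_{2r}$. Then $U_j(y)-\hat U_j(y)=O(1)$. This difference is $O(1/\rho)$ if, in addition, $|y|\ge r/2$, $1\le\rho\le\sqrt r$, and $A_j$ contains either all or none of the sites $x$ with $0<|x-y|\le\rho$.
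\end{lemma}

\begin{proof}
Replace $\bn$ in $\hat U_j(y)$ by its value at the center of each cube. This costs at most
\[
 C\sum_{x\in D_{2r}}\Bigl[(1+|x|)^{-1}(1+|x-y|)^{-d}+(1+|x|)^{-2}(1+|x-y|)^{1-d}\Bigr],
\]
which is $O(1)$, and $O(L/r)$ if $|y|\ge r/2$. What remains of the difference is $\sum_{x\in A_j}\bn(x)\cdot\Xi(x-y)$, where $\Xi$ is an odd vector field and $|\Xi(x)|\le C(1+|x|)^{-d-1}$ by \eqref{eq:green}. This sum is bounded. Under the additional assumptions, its terms with $|x-y|\le\rho$ cancel up to $O(L/r)$.
\end{proof}

\subsection*{Step 2. The boundary on large scales}

Put $\mu_j=\one_{\hat A_j}-\one_{B_{r_j}}$ and $S_j(y)=\int\mu_j(x)\Sigma(x,y)\dd x$. For $m\le j\le n^+$, consider the following conditions.
\begin{enumerate}[label=(\alph*)]
\item $B_{r_j-w}\subset\hat A_j\subset\hat A_{j+1}\subset B_{r_j+w}$.
\item $|T_j(x)-\kappa(r_j-|x|)_+|\le C\bigl(w+L\sqrt{(r_j-|x|)_+}\,\bigr)$ for all $x\in\Z^d$.
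\item $|S_j(y)-S_m(y)|\le1/w$ for all $y\in\Lambda$.
\end{enumerate}
Let $M_j(\varphi)$ denote the martingale part of $\varphi(X_j)$, with $M_0(\varphi)=0$.

\begin{lemma}\label{lem:rep}
Let $r_j+W/2\le|y|\le3r$, and let $\psi(x)$ be either $|x|\Sigma(x,y)$ or $-|x|\Pi(x,y)$. On $B_{|y|}$, define
\[
 \varphi(x)=\frac1\beta\int_0^1\bigl(\psi(tx)-\psi(0)\bigr)\frac{\mathrm dt}t+\frac{\psi(0)|x|^2}{2\beta r^2}.
\]
Then $|\nabla^i\varphi(x)|\le C|x-y|^{2-d-i}$ for $0\le i\le4$. If (a) and (b) hold at time $j$, then
\[
 \int\mu_j(x)\frac{\psi(x)}{|x|}\dd x=M_j(\varphi)+O(1/W).
\]
\end{lemma}

\begin{proof}
Both choices of $\psi$ are harmonic on $B_{|y|}$ and satisfy $|\nabla^i\psi(x)|\le Cr|x-y|^{1-d-i}$. The bounds on $\varphi$ follow, since $|tx-y|\ge c(|x-y|+(1-t)r)$. Moreover,
\[
 \frac{\Delta\varphi}{2d}=\frac{\psi(0)}{2\beta r^2},\qquad
 \beta\,\bn\cdot\nabla\varphi=\frac{\psi(x)-\psi(0)}{|x|}+\frac{\psi(0)|x|}{r^2}.
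\]
In the identity
\[
 M_j(\varphi)=\varphi(X_j)-\varphi(0)-\sum_xT_j(x)(P-1)\varphi(x)+\beta\sum_{x\in A_j}\bn\cdot\bar\nabla\varphi,
\]
replace $P-1$ by $\Delta/2d$ and the last sum by an integral over $\hat A_j$. On $A_j$ we have $|x-y|\ge W/3$ and $T_j(x)\le C|x-y|$. Taylor's formula therefore bounds the error by $C\sum_{A_j}|x-y|^{-d-1}+CL/r\le C/W$. The two endpoint terms are also $O(1/W)$.

By the mean value property and the definition of $r_j$, the integral of $\beta\,\bn\cdot\nabla\varphi$ over $B_{r_j}$ equals $j\psi(0)/(2\beta r^2)$. This cancels the Laplacian term, and so $M_j(\varphi)=\beta\int\mu_j\,\bn\cdot\nabla\varphi+O(1/W)$. Finally, $\psi(0)\int\mu_j\,(|x|/r^2-1/|x|)=O(wW/r)$.
\end{proof}

\begin{lemma}\label{lem:apriori}
With overwhelming probability, (a), (b) and (c) hold for all $j\in[m,n^+]$.
\end{lemma}

\begin{proof}
Condition (a) follows from \eqref{eq:BNPS}. With \eqref{eq:spheres} and Lemma~\ref{lem:cells}, it gives $U_j(y)=\kappa(r_j-|y|)_++O(w)$ on $D_{2r}$.

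Apply \eqref{eq:Z} from time $0$ to $f=1+tG_y$, with $|t|\le1/(2g)$. While the walk stays in $D_{2r}$,
\[
 \log Z^f_j=t\bigl(T_j(y)-U_j(y)\bigr)+O\bigl(1+t^2T_j(y)+t^2L\bigr).
\]
By the maximal inequality, with overwhelming probability the left side stays below $L^2$ for all $y\in D_{2r}$ and all $t=\pm2^{-i}/(2g)$ with $0\le i\le CL$. Optimizing in $t$ gives $|T_j-U_j|\le C(L\sqrt{T_j}+L^2)$, and (b) follows.

For (c), first take $|y|=r+r^{9/10}$ and $\psi=|x|\Sigma(x,y)$. Between times $m$ and $n^+$, and while the walk stays in $B_{r+2w}$, the martingale $M(\varphi)$ makes $O(Wr^d)$ steps of size $O(r^{-9(d-1)/10})$. The sum of their squared sizes is $O(Wr^{-3/5})$. Azuma's inequality and Lemma~\ref{lem:rep} give $|S_j(y)-S_m(y)|\le C/W$ with overwhelming probability. Under (a) we have $|\nabla S_j|\le CwL/r$ on $B_{2r}\setminus B_{r/2}$. A union bound over a unit net of such points $y$ now gives (c).
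\end{proof}

Let $\cB$ be the event that one of the three conditions fails at some time in $[m,n^+]$. Let $\zeta$ be the first such time, with $\zeta=n^+$ on $\cB^c$. A single step changes the quantities involved very little, so the estimates deduced from (a)--(c) below are valid up to and including time $\zeta$. Let $\cG\in\F_m$ be the event that the conditions hold at time $m$ and that $\Pp(\cB\mid\F_m)\le\Pp(\cB)^{1/2}$. It is overwhelming, by Markov's inequality.

For $\eps\in[0,1]$ and $\theta\in\Sp^{d-1}$, define
\[
 h^\eps(\theta)=-\int\mu_m(x)\,\Pi\bigl(x,(1+\eps)r\theta\bigr)\dd x,\qquad h=h^0 .
\]
Thus $h$ is an average, at scale $W$, of the outward displacement of the boundary at time $m$. On $\cG$, we have $|h|\le w$ by \eqref{eq:spheres}. Also $|\nabla_y\Pi|\le C|x-y|^{-d}$, so
\begin{equation}\label{eq:hlip}
 y\mapsto\int\mu_m(x)\Pi(x,y)\dd x\quad\text{has gradient $O(w/W)$ on }\Lambda .
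\end{equation}
With $\mathsf P_l$ the Legendre polynomials, put
\[
 \cK_\rho(\theta,\theta')=\frac\rho{30}+\frac12\sum_{l\ge1}\Bigl(\frac1l+\frac1{l+1}\Bigr)\rho^{l+1}\mathsf P_l(\theta\cdot\theta'),\qquad0<\rho<1 .
\]
Integrating the generating function $\sum_{l\ge0}t^l\mathsf P_l(\theta\cdot\theta')=((1-t)^2+t|\theta-\theta'|^2)^{-1/2}$ shows that $\cK_\rho\le C-\log(|\theta-\theta'|+1-\rho)$. It also shows that, as $\rho\uparrow1$,
\begin{equation}\label{eq:K}
 \cK_\rho(\theta,\theta)=\log\frac1{1-\rho}-\frac7{15}+o(1),\qquad
 \cK_\rho(\theta,\theta')\to\cK_1(\theta,\theta'):=\log\frac2{|\theta-\theta'|}-\frac7{15},
\end{equation}
the second limit being locally uniform off the diagonal.

\begin{proposition}[The coarse boundary]\label{prop:field}
If $d\ge4$, then $\sup|h|\le W^{-1/4}$ with overwhelming probability. If $d=3$, fix finitely many reals $t_i$. Then, uniformly in $\theta_i\in\Sp^2$ and $\eps_i\in[0,1]$,
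\[
 \E\Bigl[\exp\Bigl(\lambda\sum_it_ih^{\eps_i}(\theta_i)\Bigr);\cG\Bigr]
 =\exp\Bigl(\frac{\gamma^2}2\sum_{i,i'}t_it_{i'}\cK_{\rho_i\rho_{i'}}(\theta_i,\theta_{i'})+o(1)\Bigr),\qquad\rho_i=\frac{r_m}{(1+\eps_i)r}.
\]
\end{proposition}

\begin{proof}
Let $y=(1+\eps)r\theta$, and let $\varphi_y$ be the function of Lemma~\ref{lem:rep} for $\psi=-|x|\Pi(x,y)$. On $\cG$ we have $h^\eps(\theta)=M_m(\varphi_y)+O(1/W)$. Stop this martingale when the walk leaves $B_{r_m+w}$ or when $T_j(x)>C|x-y|$ for some $x$. On $\cG$, this does not happen by time $m$. The increments are at most $C|X_j-y|^{1-d}$, and the squares of these predictable bounds sum to at most $C\sum_{x\in D_{r_m+w}}|x-y|^{3-2d}$. This is $O(1/W)$ for $d\ge4$ and $O(L)$ for $d=3$. For $d\ge4$, the exponential martingale inequality and a union bound over a net, using \eqref{eq:hlip}, prove the claim.

For $d=3$, let $\varphi=\lambda\sum t_i\varphi_{y_i}$ and $\delta(x)=\min_i|x-y_i|$. The conditional log-Laplace transform of an increment of $M(\varphi)$ at $x$ is $|\nabla\varphi(x)|^2/6+O(\delta^{-5})$, with an additional $O(\delta^{-4})$ at the first visit. Since $\sum_x(w+L\sqrt\delta)\delta^{-4}=o(1)$, condition (b) shows that on $\cG$ these transforms sum to
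\[
 \beta\int_{B_{r_m}}(r_m-|x|)\,|\nabla\varphi|^2\dd x+o(1).
\]
The associated stopped exponential martingale has mean $1$ and second moment at most $r^C$, so its expectation on $\cG$ is $1-o(1)$. It remains to evaluate the integral. The expansion of the Poisson kernel gives
\[
 \varphi_y(x)=\frac1{4\pi\beta|y|}\Bigl[\frac{|x|^2}{2r^2}+\sum_{l\ge1}\frac{2l+1}l\Bigl(\frac{|x|}{|y|}\Bigr)^l\mathsf P_l(\bn(x)\cdot\bn(y))\Bigr].
\]
Different spherical harmonics are orthogonal for the form $\int_{B_t}(t-|x|)|\nabla\cdot|^2$. This form equals $8\pi t^6/15$ at $|x|^2$. It equals $lt^{2l+2}/(2l+2)$ at $|x|^lY(\bn(x))$, for a normalized harmonic $Y$ of degree $l$. The addition theorem then yields
\[
 2\beta\int_{B_{r_m}}(r_m-|x|)\,\nabla\varphi_{y_i}\cdot\nabla\varphi_{y_{i'}}\dd x=\frac{\cK_{\rho_i\rho_{i'}}(\theta_i,\theta_{i'})}{2\pi\beta}+o(1).
\]
Since $\lambda^2=2\pi\beta\gamma^2$, the proposition follows.
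\end{proof}

\subsection*{Step 3. Flatness of the boundary near a hole}

In Steps 3 and 4 we work on $\cG$, conditionally on $\F_m$, and write $\Pp_m$ and $\E_m$. For $m\le j\le\zeta$, let $\cU_j=U_j-U_m$. The set $A_j\setminus A_m$ lies in a shell of width $2W$, and the sum of $(1+|x-y|)^{-d}$ over this shell is $O(\log W)$. Hence, for all sites $y,y'$,
\begin{equation}\label{eq:Ulip}
 |\cU_j(y)-\cU_j(y')|\le C|y-y'|\log W .
\end{equation}
Let $f=1-\sum_yc_yG_y$ have a bounded number of poles $y$, all in $\Lambda$, and bounded coefficients. Suppose that $f\ge c$ at $X_m,\dots,X_j$ and that $f\ge0$ at the neighbours of $X_m,\dots,X_{j-1}$. Along the path we then have $\log(Qf/Pf)=-\sum_yc_yJ(x,y)+O(\sum_y(1+|x-y|)^{3-2d})$. Since $3-2d\le-d$, identity \eqref{eq:Z} becomes
\begin{equation}\label{eq:Zlin}
 \log Z^f_j=\sum_yc_y\,\cU_j(y)-\sum_{y:\,T_j(y)>0}T_j(y)\log\frac{Pf(y)}{f(y)}+O(\log W).
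\end{equation}

Call $j$ \emph{late} if $r_j\ge r-10w$. Define the predicted position of the boundary, and the depth below it, by
\[
 a_j(y)=r_j+h(\bn(y)),\qquad k_j(y)=a_j(y)-|y|,\qquad k=k_n .
\]
By \eqref{eq:hlip}, $a_j$ varies by $O(1/w)$ over distances up to $w^4$ in $\Lambda$.

\begin{lemma}\label{lem:local}
Let $j\le\zeta$ be late, $y\in\Lambda\cap\Z^d$ and $|a-r|\le100w$. Put
\[
 V_j(y,a)=\int_{|x-y|\le w^3}(\one_{\hat A_j}-\one_{B_a})(x)\,\Pi(x,y)\dd x .
\]
Then
\begin{equation}\label{eq:local}
 \tfrac2\kappa(\hat U_j-\hat U_m)(y)=2(a-|y|)_++a_j(y)-a+V_j(y,a)+O(1/w).
\end{equation}
Consequently, with $V_j(y)=V_j(y,a_j(y))$,
\begin{equation}\label{eq:local2}
 \cU_j(y)=\kappa k_j(y)_++\tfrac\kappa2V_j(y)+O(1),\qquad\cU_j(y)\ge\tfrac\kappa2k_j(y)-C .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:spheres},
\[
 \tfrac2\kappa\hat U_j(y)=2(a-|y|)_++\int(\one_{\hat A_j}-\one_{B_a})\Pi+S_j(y)+r_j-a+O(w^2/r).
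\]
In the integral, $|\Pi|\le Cw|x-y|^{-d}$ on a shell of width $O(w)$, so the region $|x-y|>w^3$ contributes $O(1/w)$. By \eqref{eq:hlip}, $\frac2\kappa\hat U_m(y)=S_m(y)-h(\bn(y))+O(w^2/W)$. Subtracting and using (c) gives \eqref{eq:local}. For \eqref{eq:local2}, use Lemma~\ref{lem:cells} and take first $a=a_j(y)$, then $a=|y|$. In the second case the integrand of $V_j(y,a)$ is nonnegative.
\end{proof}

To keep the walk away from the holes at the final time, we replace $n$ by
\[
 N=n^+\wedge\inf\{j\ge n:|X_j|\le r-W\}.
\]
On $\cB^c$, the walk spends $O(r^{d-1}W^2)$ steps outside $B_{r-W}$ before time $n^+$, by (b). Hence $|X_N|\le r-W$ on $\cB^c$.

Fix $c_0>0$. A site $z$ is \emph{admissible} if $c_0L\le k(z)\le L/c_0$. A set $F$ is admissible if it consists of a fixed number of admissible sites at mutual distances greater than $W^2$. Let $\cR(z)$ be the event that, for all sites $y$ with $0<|y-z|\le W^2$,
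\[
 k(y)\ge\ell\ \Rightarrow\ y\in A_N,\qquad\qquad k(y)\le-\ell\ \Rightarrow\ y\notin A_N .
\]

For a finite set $F$, let $f_F(x)$ be the probability that simple random walk from $x$ never visits $F$. Then $f_F=1-\sum_{z\in F}e_F(z)G_z$, where $e_F$ is the equilibrium measure, of mass $\Cp F$ (see \cite[Chapter~6]{LL}). If $\sharp F$ is bounded, then $f_F\ge c$ on the infinite component of the complement of $F$. Indeed, from any site of this component, a path of bounded length leads to a site where $f_F\ge1/2$.

For admissible $F$, write $Z^F=Z^{f_F}$, and let $\Pp^F$ have density $Z^F_j$ with respect to $\Pp_m$ on $\F_j$. Under $\Pp^F$, the transition probabilities are reweighted by $f_F$, and the walk avoids $F$.

\begin{proposition}[Flatness]\label{prop:flat}
For admissible $F$, we have $\Pp^F\bigl(\cB^c\cap\bigcap_{z\in F}\cR(z)\bigr)\ge1-e^{-cs}$.
\end{proposition}

We need two lemmas. Let $\Omega$ be the set of sites of $\Lambda$ within distance $3W^2$ of $F$, so that $\sharp\Omega\le W^C$.

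\begin{lemma}\label{lem:noise}
For every $F'\subset\Omega\setminus F$ of bounded cardinality and every $v\ge0$,
\begin{equation}\label{eq:manyholes}
 \Pp^F\Bigl(\exists j\in[m,\zeta]:F'\cap A_j=\emptyset,\ \min_{F'}\cU_j\ge v\Bigr)\le W^Ce^{-v(\Cp(F\cup F')-\Cp F)} .
\end{equation}
Moreover, with $\Pp^F$-probability at least $1-e^{-cs}$, for all $j\in[m,\zeta]$ and $y\in\Omega$,
\begin{equation}\label{eq:noise}
 \cU_j(y)\ge-Cs,\qquad T_j(y)\le C(\cU_j(y)_++s),\qquad\cU_j(y)\le Cs\ \text{ if }y\notin A_j\cup F .
\end{equation}
\end{lemma}

\begin{proof}
Let $\eta(y,z)$ be the probability that simple random walk from $y$ enters $F$ at $z$. The Green function killed on $F$ is $G^F_y=G_y-\sum_{z\in F}\eta(y,z)G_z$. We have $\sum_z\eta(y,z)=1-f_F(y)$ and $|y-z|\eta(y,z)\le|y-z|G(y-z)\le C$. So \eqref{eq:Ulip} gives
\begin{equation}\label{eq:killed}
 \cU_j(y)-\sum_{z\in F}\eta(y,z)\,\cU_j(z)=f_F(y)\,\cU_j(y)+O(\log W).
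\end{equation}
For each $f$ used below, $Z^f/Z^F$ is a nonnegative $\Pp^F$-martingale started at $1$, and we apply the maximal inequality to it.

First take $f=f_{F\cup F'}=f_F-\sum_{y\in F'}e_{F\cup F'}(y)G^F_y$. While the walk avoids $F'$, \eqref{eq:Zlin} and \eqref{eq:killed} give
\[
 \log(Z^f_j/Z^F_j)=\sum_{y\in F'}e_{F\cup F'}(y)f_F(y)\,\cU_j(y)+O(\log W).
\]
The weights are nonnegative and sum to $\Cp(F\cup F')-\Cp F$. We use this at time $j-1$, noting that $\cU_j-\cU_{j-1}=O(1)$, and obtain \eqref{eq:manyholes}. When $F'=\{y\}$, the weight is $f_F(y)^2/G^F_y(y)\ge c$. A union bound then gives the last inequality in \eqref{eq:noise}.

Next take $f=f_F+G^F_y$ with $y\notin F$. Here $Pf(y)=f(y)-1$ and $f(y)\le1+g$. Therefore
\[
 \log(Z^f_j/Z^F_j)\ge\frac{T_j(y)}{1+g}-f_F(y)\,\cU_j(y)-C\log W .
\]
The left side stays below $s$ with probability at least $1-e^{-s}$. This gives the first two inequalities for $y\notin F$. They extend to $y\in F$ by \eqref{eq:Ulip}.
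\end{proof}

For $y\in\Omega$ and integers $b,K$ with $|b-r|\le20w$ and $s\le K\le w$, define
\[
 \omega(x)=|x|-b-\frac{|x-y|^2}{w^2},\qquad\cS(y,b,K)=\{x\in\Z^d:|x|\le r+2w,\ -2\le\omega(x)\le Ks\}.
\]
This slab lies within distance $5w^{3/2}$ of $y$. There, $\nabla\omega=\bn+O(w^{-1/2})$ and $\nabla^2\omega=O(w^{-2})$.

\begin{lemma}[Crossing a slab]\label{lem:slab}
With $\Pp^F$-probability at least $1-e^{-cs}$, the following holds for all $j\in[m,\zeta]$ and all $(y,b,K)$ with $\dist(\cS(y,b,K),F)\ge K$. If $y\in A_j$ and $|y|\ge b+Ks$, then $T_j>K$ somewhere on $\cS(y,b,K)$.
\end{lemma}

\begin{proof}
Fix $(y,b,K)$ and write $\cS$ for the slab. Let $\alpha=c/K$, with $c$ small, and $\phi=(e^{\alpha\omega}-1)_+$. Let $\tau$ be the minimum of $\zeta$ and the first time at which $\omega(X_j)\ge Ks$ or $\max_\cS T_j>K$.

On $\cS$, reweighting by $f_F$ changes the transition probabilities by $O(K^{1-d})$. At a site $x\in\cS$ with $\omega(x)\ge2$, the conditional mean increment of $\phi(X)$ is therefore at most
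\[
 \alpha e^{\alpha\omega(x)}\Bigl[C(\alpha+w^{-2}+K^{1-d})-\tfrac\beta2\one_{\{\text{first visit to }x\}}\Bigr].
\]
The slab is unvisited at time $m$, and each of its sites is left at most $K+1$ times before $\tau$. Since $d\ge3$, the total contribution of each such $x$ is nonpositive. The sites with $-2\le\omega<2$ contribute at most $W^C$ in all, and those with $\omega<-2$ contribute nothing. By optional stopping, $\E^F\phi(X_\tau)\le W^C$. Thus $\Pp^F(\omega(X_\tau)\ge Ks)\le W^Ce^{-cs}$. A union bound over the at most $W^C$ triples finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:flat}]
Let $\mathcal N\in\F_\zeta$ be the event that \eqref{eq:noise} and the conclusion of Lemma~\ref{lem:slab} hold. We work on $\mathcal N$ and fix a late time $j\le\zeta$. By \eqref{eq:noise} and \eqref{eq:local2},
\begin{equation}\label{eq:shallow}
 k_j(y)\le Cs\qquad\text{for all }y\in\Omega\setminus(A_j\cup F).
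\end{equation}
Hence, by \eqref{eq:spheres}, the set $B_{a_j(y)}\setminus\hat A_j$ contributes at most $Cs$ to $|V_j(y)|$ at all the sites $y$ considered below. The same holds with $\Pi$ replaced by $|\Pi|$.

Say that $H$ is a \emph{height bound} on a region if $k_j\ge-H$ at all visited sites of that region. By (a), $3w$ is a height bound everywhere. We claim that a height bound $H\in[\ell/2,3w]$ within distance $\rho\in[2W^2,3W^2]$ of $F$ implies the height bound $H^{1-1/(2d)}$ within distance $\rho-W$.

Call the part of $\hat A_j$ where $k_j\le0$ the \emph{excess}. Consider a site $y'$ with $-3H-d\le k_j(y')\le-3H$, within distance $\rho-W/3$ of $F$. The kernel $\Pi(\cdot,y')$ is negative on $\hat A_j\cap B(y',w^3)$, and it is at most $-cH^{1-d}$ on the excess within distance $10H$ of $y'$. On the other hand, $V_j(y')\ge-Cs$ by \eqref{eq:noise} and \eqref{eq:local2}. Varying $y'$, we find that the excess has volume at most $CsH^{d-1}$ in every ball of radius $H$ within distance $\rho-W/2$ of $F$.

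Now let $y$ be a visited site with $k_j(y)\le0$, within distance $\rho-2W/3$ of $F$. On the nearby excess, $|\Pi(x,y)|\le C\min(|x-y|^{1-d},H|x-y|^{-d})$. The integral of $|x-y|^{1-d}$ over a set of volume $v$ is at most $Cv^{1/d}$, so the excess within distance $H$ contributes at most $C(sH^{d-1})^{1/d}$ to $V_j(y)$. The excess at distance between $2^iH$ and $2^{i+1}H$ is covered by $C2^{i(d-1)}$ balls of radius $H$, so it contributes at most $Cs2^{-i}$. By \eqref{eq:local2} and \eqref{eq:noise},
\begin{equation}\label{eq:Tsmall}
 T_j(y)\le K:=\lceil C(sH^{d-1})^{1/d}\rceil .
\end{equation}

Suppose that a visited site $y$ within distance $\rho-W$ of $F$ has $k_j(y)\le-5Ks$. Take $b=\lceil a_j(y)\rceil+3$ and $b'=b+3K\lceil s\rceil$. The slabs $\cS(y,b,K)$ and $\cS(y,b',K)$ are more than $2K$ apart, and at most one site of $F$ lies within distance $w^2$ of $y$. So one of the two slabs is at distance at least $K$ from $F$. On that slab $k_j\le0$, and Lemma~\ref{lem:slab} contradicts \eqref{eq:Tsmall}. Since $5Ks\le H^{1-1/(2d)}$ for $H\ge\ell/2$, the claim is proved.

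As $\log w\le C\log\ell$, a bounded number of applications gives the height bound $\ell/2$ within distance $2W^2$ of $F$. Together with \eqref{eq:shallow}, for $j=N$, this shows that $\mathcal N\cap\cB^c\subset\bigcap_{z\in F}\cR(z)$.

It remains to bound $\Pp^F(\mathcal N\cap\cB)$. On $\mathcal N$ we have $\cU_\zeta(z)\le CL$ for every $z\in F$. If $\zeta$ is late, this follows from \eqref{eq:local2}, since the flatness just proved gives $|V_\zeta(z)|\le C\ell$. Otherwise the neighbours of $z$ are unvisited by (a), and it follows from \eqref{eq:noise} and \eqref{eq:Ulip}. By \eqref{eq:Zlin}, $Z^F_\zeta\le r^C$ on $\mathcal N$. Hence $\Pp^F(\mathcal N\cap\cB)\le r^C\,\Pp_m(\cB)$, which is negligible on $\cG$.
\end{proof}

\subsection*{Step 4. The exact probability of a hole}

Call an admissible site $z$ a \emph{good hole} if $z\notin A_N$ and $\cR(z)$ holds. Distinct good holes are more than $W^2$ apart. Put
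\begin{equation}\label{eq:p}
 p(z)=\chi(\bn(z))\,e^{-\lambda k(z)}\Bigl(\frac{\sqrt e\,W}{k(z)}\Bigr)^{\gamma^2/2}.
\end{equation}

\begin{proposition}[Probability of holes]\label{prop:holes}
On $\cG$, uniformly over admissible $z$ and $F$,
\begin{align}
 \Pp_m\bigl(z\notin A_N,\ \cR(z)^c\bigr)&=o(p(z)),\label{eq:bad}\\
 \Pp_m(\text{all sites of $F$ are good holes})&=(1+o(1))\prod_{z\in F}p(z).\label{eq:good}
\end{align}
\end{proposition}

The right sides involve only polynomially small quantities, so the event $\cB$ may be ignored in both statements.

\begin{proof}[Proof of \eqref{eq:bad}]
Take $F=\{z\}$. Choose a fixed integer $I$ such that every set of $I$ sites has capacity at least $5/g$. Let $v$ be the least nonnegative integer such that fewer than $I$ sites $y\notin A_N$ with $0<|y-z|\le2w^3$ satisfy $k(y)>v$. By \eqref{eq:local2}, \eqref{eq:manyholes} and a union bound, $\Pp^F(v\ge t,\cB^c)\le W^Ce^{-2\lambda t}$. Hence $\E^F[e^{\lambda v};\cB^c]\le W^C$.

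We have $\Pi(\cdot,z)>0$ outside $B_{a_N(z)}$, so only holes contribute negatively to $V_N(z)$. By \eqref{eq:spheres}, $V_N(z)\ge-v-C$. Then \eqref{eq:Zlin} and \eqref{eq:local2} give $1/Z^F_N\le W^Ce^{-\lambda k(z)+\lambda v/2}$ on $\cB^c\cap\{z\notin A_N\}$. By the Cauchy--Schwarz inequality and Proposition~\ref{prop:flat},
\[
 \Pp_m\bigl(z\notin A_N,\cR(z)^c,\cB^c\bigr)=\E^F\bigl[1/Z^F_N;\ \cR(z)^c\cap\cB^c\bigr]\le W^Ce^{-\lambda k(z)}e^{-cs}=o(p(z)).\qedhere
\]
\end{proof}

\begin{proof}[Proof of \eqref{eq:good}]
For $z\in F$, let $z^*$ be a site closest to the mirror image $(|z|+2k(z))\bn(z)$. For $i\in\{0,1,2\}$, put
\[
 f_i=f_F-\frac ig\sum_{z\in F}G^F_{z^*}.
\]
Let $\tau$ be the minimum of $N$, $\zeta$, and the first time at which the walk comes within distance $\ell$ of some $z^*$. The functions $f_i$ vanish on $F$. They are at least $c$ at all other sites that are at distance at least $\ell-1$ from the images. So the three martingales $Z^{f_i}$, stopped at $\tau$, are nonnegative with mean $1$. As $f_i$ is affine in $i$, \eqref{eq:Zlin} gives $(Z^{f_1}_\tau)^2\le W^CZ^F_\tau Z^{f_2}_\tau$.

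Let $E\in\F_\tau$ be the event that $\tau=N$, that $|X_N|\le r-W$, and that $\cR(z)$ holds for all $z\in F$. It contains $\cB^c\cap\bigcap_z\cR(z)$. By the Cauchy--Schwarz inequality and Proposition~\ref{prop:flat},
\[
 \E_m[Z^{f_1}_\tau;E^c]\le W^C\,\Pp^F(E^c)^{1/2}=o(1).
\]
Hence $\E_m[Z^{f_1}_N;E,\ F\cap A_N=\emptyset]=1-o(1)$. Write $f=f_1$. On this last event $f(X_N)/f(X_m)=1+o(1)$ and no pole is visited. By \eqref{eq:Z}, it suffices to show that, on this event,
\begin{equation}\label{eq:goal}
 \sum_{x\in A_N\setminus A_m}\log\frac{Qf(x)}{f(x)}=\sum_{z\in F}\log p(z)+o(1).
\end{equation}
We have
\[
 \phi:=1-f=\sum_{z\in F}\Bigl(c_zG_z+\frac1gG_{z^*}\Bigr),\qquad c_z=\frac1g-\frac{G(z-z^*)}{g^2}+O(W^{-2}).
\]
With $\xi=-\beta\,\bn\cdot\bar\nabla\phi$, the summand in \eqref{eq:goal} is $\log(1-\xi/f)$. We treat its linear part $-\xi$ and the remainder separately. When $z\in F$ is fixed, we write $k=k(z)$ and $a=a_N(z)$.

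\medskip\noindent\emph{The linear part.}
By the definition of $J$, we have $\sum_x\xi(x)=\sum_z\bigl(c_z\,\cU_N(z)+\cU_N(z^*)/g\bigr)$. Flatness allows us to apply the second part of Lemma~\ref{lem:cells} at $z$ and at $z^*$, with $\rho=k/2$. So \eqref{eq:local} gives
\[
 \cU_N(z)+\cU_N(z^*)=\kappa k+\tfrac\kappa2\bigl(V_N(z,a)+V_N(z^*,a)\bigr)+o(1).
\]
The missing cube at $z$ contributes $o(1)$ to both integrals; for $V_N(z,a)$, this is because the leading term of $\Pi(\cdot,z)$ is odd about $z$. Apart from this cube, the integrands are supported in the shell $\bigl||x|-a\bigr|\le2\ell$. In particular $\cU_N(z)=\kappa k+O(\ell)$.

On the sphere $|x|=a$, a point is at the same distance from $z$ and from its exact mirror image, up to a factor $1+O(k/r)$. The two kernels have opposite signs there, so $\Pi(x,z)+\Pi(x,z^*)=O(|x-z|^{-d})$. Both kernels have gradient $O(|x-z|^{-d})$ in the shell, so their sum is $O(\ell|x-z|^{-d})$ throughout the shell. Integrating, and using that the two domains differ only at distance about $w^3$ from $z$, we get
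\[
 V_N(z,a)+V_N(z^*,a)=O(\ell^2/k)+O(1/w)=o(1).
\]
Finally, $kG(z-z^*)$ tends to $3/(4\pi)$ for $d=3$ and to $0$ for $d\ge4$. Therefore
\begin{equation}\label{eq:part1}
 -\sum_x\xi(x)=\sum_{z\in F}\Bigl(-\lambda k(z)+\frac{\gamma^2}4\Bigr)+o(1).
\end{equation}

\noindent\emph{The remainder near a hole.}
All sites $z+x$ with $0<|x|\le\ell$ belong to $A_N\setminus A_m$. At these sites,
\[
 f=1-\frac{G(x)}g+O(1/k),\qquad\xi=-\frac\beta g\,\bn(z)\cdot\bar\nabla G(x)+O(|x|^{1-d}/k).
\]
Dropping the error terms changes the sum of $\log(1-\xi/f)+\xi$ over these sites by $O(\ell/k)$. Now $G$ is even and $\bar\nabla G$ is odd. Pairing $x$ with $-x$, we find that this sum is
\begin{equation}\label{eq:part2}
 \log\chi(\bn(z))+o(1).
\end{equation}

\noindent\emph{The remainder elsewhere.}
Let $x\in A_N\setminus A_m$ be at distance $\delta>\ell$ from $F$. By flatness, it is at distance at least $c\delta$ from the images. Hence $\phi=O(\delta^{2-d})$, $\xi=O(\delta^{1-d})$, and
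\[
 \log(1-\xi/f)+\xi=-\xi\phi+O(\delta^{-d-1}).
\]
The error terms sum to $O(1/\ell)$. For $d\ge4$ the terms $\xi\phi$ also sum to $O(1/\ell)$, and \eqref{eq:goal} follows.

Let $d=3$. The sites with $\delta>W^{3/2}$ contribute $O(W^{-1/2})$ to $\sum\xi\phi$. Within distance $W^{3/2}$ of $z$, the poles attached to other sites of $F$ change $\phi$ by $O(W^{-2})$ and $\xi$ by $O(W^{-4})$, which is negligible. Let $\phi_z(x)=(\Gamma(x-z)+\Gamma(x-z^*))/g$. Up to $o(1)$, the contribution of $z$ to $-\sum\xi\phi$ is then
\begin{equation}\label{eq:integral}
 \frac\beta2\int_{\mathcal D}\bn\cdot\nabla(\phi_z^2)\dd x,\qquad\mathcal D=B_a\setminus\bigl(B_{r_m}\cup B(z,\ell)\bigr).
\end{equation}
Indeed, replacing $c_z$ by $1/g$ costs $O(k^{-1}\log W)$, and discretization costs $O(1/\ell)$. Replacing $\hat A_N$ by $B_a$ costs $O(\ell/k+w^{-2})$, and replacing $\hat A_m$ by $B_{r_m}$ costs $O(w/W)$.

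Apply the divergence theorem to \eqref{eq:integral}. The volume term is $O(WL/r)$. The flux through $\partial B(z,\ell)$ is $O(\ell/k)$, because its leading term is odd. On the spheres $|x|=a$ and $|x|=r_m$, we may replace $\phi_z$ by $3/(\pi g|x-z|)$, at a cost of $O(1/k+k/W+kL/r)$. Since
\[
 \int_{|x|=t}\frac1{|x-z|^2}=\frac{2\pi t}{|z|}\log\frac{t+|z|}{\bigl|t-|z|\bigr|},
\]
the integral \eqref{eq:integral} equals
\[
 \frac{9\beta}{\pi g^2}\Bigl(\log\frac{2r}k-\log\frac{2r}W\Bigr)+o(1)=\frac{\gamma^2}2\log\frac Wk+o(1).
\]
Adding this to \eqref{eq:part1} and \eqref{eq:part2} proves \eqref{eq:goal}.
\end{proof}

\subsection*{Step 5. From the probability of holes to the limit theorems}

Put $\cE(\theta)=e^{-\lambda h(\theta)}(2e^{7/15}W/r)^{\gamma^2/2}$, so that \eqref{eq:p} reads
\begin{equation}\label{eq:p2}
 p(z)=\chi(\bn(z))\,e^{-\lambda(r-|z|)}\,\cE(\bn(z))\Bigl(\frac{e^{1/30}r}{2k(z)}\Bigr)^{\gamma^2/2}.
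\end{equation}
For $d\ge4$, $\cE=1+o(1)$ uniformly, with overwhelming probability. For $d=3$, we have $1-(r_m/r)^2\sim2W/r$, so Proposition~\ref{prop:field} and \eqref{eq:K} give $\E[\cE(\theta);\cG]=1+o(1)$. Chernoff's bound then gives, for fixed $x,\delta>0$,
\begin{equation}\label{eq:tails}
 \Pp\bigl(\lambda\sup|h|>xL\bigr)\le r^{2-x^2/(2\gamma^2)+o(1)},\qquad
 \E\bigl[\cE(\theta);\ \cG,\ |\lambda h(\theta)+\gamma^2L|>\delta L\bigr]=o(1).
\end{equation}
For the first bound we used a net of $O(r^2)$ directions and \eqref{eq:hlip}.

\begin{lemma}\label{lem:chaos}
Let $R\sim r$ be deterministic, and let $\psi$ be continuous with compact support in $\Sp^{d-1}\times\R$. Then, in law,
\[
 r^{1-d}\sum_{z\in\Z^d}\psi\bigl(\bn(z),\lambda(R-|z|)\bigr)\,\cE(\bn(z))\longrightarrow\frac1\lambda\int\psi(\theta,t)\,\cM(\mathrm d\theta)\dd t .
\]
\end{lemma}

\begin{proof}
Consider first the sum without $\cE$, for smooth $\psi$. The Fourier transform of $x\mapsto\psi(\bn(x),\lambda(R-|x|))$ at $y\ne0$ is $O(r^{d-1}|y|^{-d-1})$. For fixed $y\ne0$ it is $o(r^{d-1})$, by the Riemann--Lebesgue lemma in the variable $y\cdot\theta$. Poisson summation shows that the sum converges to $\lambda^{-1}\int\psi\dd\theta\dd t$. This extends to continuous $\psi$ and settles the case $d\ge4$.

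Let $d=3$, and call the left side $Y_n^0$. Let $\Phi^{(l)}$ be the component of $\Phi$ of degree $l$, and let $\Phi_\eps=\sum_l(1+\eps)^{-l-1}\Phi^{(l)}$. This smooth field has covariance $\cK_{(1+\eps)^{-2}}$, and its normalized exponential $e^{\gamma\Phi_\eps-\gamma^2\E\Phi_\eps^2/2}\dd\theta$ converges to $\cM$ as $\eps\to0$. For $\eps>0$, define $Y_n^\eps$ by replacing $\cE$ with $\cE^\eps=\exp(-\lambda h^\eps-\gamma^2\E\Phi_\eps^2/2)$.

By Proposition~\ref{prop:field}, for fixed $\eps,\eps'\ge0$,
\[
 \E[Y_n^\eps Y_n^{\eps'};\cG]\longrightarrow\frac1{\lambda^2}\int\psi(\theta,t)\psi(\theta',t')\exp\bigl(\gamma^2\cK_{1/((1+\eps)(1+\eps'))}(\theta,\theta')\bigr)\dd\theta\dd t\dd\theta'\dd t' .
\]
Here we used that the kernel in the double sum is at most $C(|\theta-\theta'|+1/r)^{-\gamma^2}$. The pairs with $|\theta-\theta'|\le\delta$ thus contribute $O(\delta^{2-\gamma^2})$, and $\gamma^2<2$. Dominated convergence gives $\lim_{\eps\to0}\lim_n\E[(Y^0_n-Y_n^\eps)^2;\cG]=0$.

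For fixed $\eps>0$, Proposition~\ref{prop:field} shows that $-\lambda h^\eps$ converges to $\gamma\Phi_\eps$ in finite-dimensional distributions. It also gives $\E[(\cE^\eps(\theta)-\cE^\eps(\theta'))^2;\cG]\le C_\eps|\theta-\theta'|+o(1)$. Approximating by Riemann sums, we see that $Y_n^\eps$ converges in law to the integral of $\psi/\lambda$ against the normalized exponential of $\gamma\Phi_\eps$. It remains to let $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
By \eqref{eq:BNPS}, there is $C_1$ such that $D_{r-C_1L}\subset A_N$ with probability $1-O(r^{-2})$. Let $t(z)=\lambda(r-|z|)-u_n$. Fix $t_0\in\R$, and let $\mathcal I$ be the set of sites with $t(z)\ge t_0$ and $r-|z|\le C_1L$. For $d=3$ we have $u_n\sim(2+\gamma^2/2)L$ and $2+\gamma^2/2>2\gamma$. So, by \eqref{eq:tails} for $d=3$ and Proposition~\ref{prop:field} for $d\ge4$, all sites of $\mathcal I$ are admissible with probability tending to one, provided $c_0$ is small. We work on this $\F_m$-measurable event, intersected with $\cG$.

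Let $\nu_n=\sum_{z\in\mathcal I}p(z)\delta_{(\bn(z),t(z))}$. With $k_*=(2-\gamma^2/2)L/\lambda$, formula \eqref{eq:p2} becomes
\[
 p(z)=r^{1-d}\chi(\bn(z))\,e^{-t(z)}\,\cE(\bn(z))\,(k_*/k(z))^{\gamma^2/2}.
\]
The last factor is bounded, so the sites with $t(z)\ge t_1$ have expected mass $O(e^{-t_1})$. For bounded $t(z)$, the second estimate in \eqref{eq:tails} allows us to replace that factor by $1$, with an error that tends to $0$ in $L^1$. Let $\psi\ge0$ be continuous on $\Sp^{d-1}\times(-\infty,+\infty]$ and vanish for $t\le t_0$. Lemma~\ref{lem:chaos} shows that the total mass of $\nu_n$ is tight and that, in law,
\begin{equation}\label{eq:nu}
 \nu_n(1-e^{-\psi})\longrightarrow\frac1\lambda\int(1-e^{-\psi})\,\chi\,e^{-t}\dd\cM\dd t .
\end{equation}

By \eqref{eq:bad}, with probability tending to one every site of $\mathcal I\setminus A_N$ is a good hole. Since $p(z)\le r^{-c}$, tuples containing two sites within distance $W^2$ have vanishing mass under any fixed product power of $\nu_n$. So, by \eqref{eq:good}, the conditional factorial moment measures of the good holes are the product powers of $\nu_n$, up to $o(1)$ in probability. The Bonferroni inequalities give
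\[
 \E_m\exp\Bigl(-\sum_{z\notin A_N}\psi(\bn(z),t(z))\Bigr)-\exp\bigl(-\nu_n(1-e^{-\psi})\bigr)\longrightarrow0\quad\text{in probability}.
\]
With \eqref{eq:nu}, this proves convergence of the Laplace functionals for the holes at time $N=N(n)$.

To return to time $n$, put $n^-=n-\lceil r^{d-1/2}\rceil$. Then $N(n^-)\le n\le N(n)$, and the centerings for $n^-$ and $n$ differ by $o(1)$. The set of holes decreases in time, so the Laplace functional at time $n$ lies between two quantities with the same limit. Finally, $\lambda(r_n-R_n)-u_n$ is the largest second coordinate in the point process, which gives the law of the inner radius.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Note that $\lambda c_*=d+\gamma^2/2$. Fix a small $\eps>0$.

For the upper bound, consider the sites with $\lambda(r-|z|)\ge(\lambda c_*+\eps)L$ and $r-|z|\le C_1L$. They are all admissible with probability $1-O(r^{-1-c})$. For $d=3$, this follows from \eqref{eq:tails} with $\sqrt6\gamma<x<3+\gamma^2/2$. By Proposition~\ref{prop:holes} and \eqref{eq:p2}, the probability that one of them lies outside $A_N$ is at most
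\[
 Cr^{-1-c}+Cr^{d-1}\,r^{-\lambda c_*-\eps}\,r^{\gamma^2/2}=Cr^{-1-c}+Cr^{-1-\eps}.
\]
This is summable along the first times $n_i$ at which $r_{n_i}\ge i$. For $n_i^+\le n\le n_{i+1}^+$ we have $A_n\supset A_{N(n_i)}$ and $r_n\le i+2$. The Borel--Cantelli lemma gives $\limsup(r_n-R_n)/\log r_n\le c_*+\eps/\lambda$.

For the lower bound, let $n_i$ instead be the first time at which $r_{n_i}\ge i^{1+\eps/4}$, and let $m_i$ be the corresponding value of $m$. Then $n_i^+\le m_{i+1}$ for large $i$. For $n=n_i$, let $\mathcal I'$ be the set of sites with $0\le\lambda(r-|z|)-(\lambda c_*-\eps)L\le1$. Let $E_i\in\F_{m_{i+1}}$ be the event that $\mathcal I'\not\subset A_N$.

With probability tending to one, $\cG$ holds, all sites of $\mathcal I'$ are admissible, and
\[
 \nu:=\sum_{z\in\mathcal I'}p(z)\ge r^{-1+\eps/2}\ge\frac1{2i}.
\]
The bound on $\nu$ follows from \eqref{eq:p2} and Lemma~\ref{lem:chaos}, because $\cM\ne0$ almost surely. On this event, \eqref{eq:good} shows that the number of good holes in $\mathcal I'$ has conditional mean $(1+o(1))\nu$ and conditional second moment at most $(1+o(1))(\nu+\nu^2)$. Hence $\Pp(E_i\mid\F_{m_i})\ge c/i$.

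By Markov's inequality, this bound holds for at least half of the indices $i\in[2^l,2^{l+1})$ with probability tending to one as $l\to\infty$. Almost surely, it therefore does so for infinitely many $l$, and $\sum_i\Pp(E_i\mid\F_{m_i})=\infty$. By L\'evy's conditional Borel--Cantelli lemma, infinitely many $E_i$ occur. Since $N\ge n$, this gives $\limsup(r_n-R_n)/\log r_n\ge c_*-\eps/\lambda$. Letting $\eps\to0$ completes the proof.
\end{proof}

\end{document}
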